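\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\as}{\bar\alpha_s}
\newcommand{\bk}{{\bf k}}
\newcommand{\bq}{{\bf q}}
\newcommand{\K}{{\cal K}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\DeclareMathOperator*{\Res}{Res}

\begin{document}
\title{The Collinear Region of BFKL:\\ Exact Evolution Local in Rapidity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The $\omega$--shift which resums collinear logarithms makes the BFKL equation non--local in rapidity. The ``all--poles'' Bessel kernel restores locality approximately and at fixed coupling. We prove that locality can be restored exactly, up to power corrections in the energy, by a self--adjoint kernel together with a universal and invertible factor in the impact factors. This holds with running coupling of any size and for all conformal spins. It also holds with the full one--loop gluon splitting function, provided that $\sup\as<2/\pi$. In the collinear limit we construct the local kernel and its initial condition explicitly. We sum in closed form three towers of logarithms with running coupling, and five at fixed coupling, where the Bessel kernel accounts for two.
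\end{abstract}

\section{Introduction}

The Balitsky--Fadin--Kuraev--Lipatov (BFKL) equation~\cite{BFKL} describes QCD when the center--of--mass energy $\sqrt s$ is much larger than all transverse scales. A cross section is then a gluon Green's function placed between two impact factors. In the leading logarithmic approximation (LLA), and also in the next--to--leading one (NLLA)~\cite{NLL}, the Green's function is $e^{Y\K}$, where $Y=\ln(s/s_0)$ and the kernel $\K$ acts on transverse momenta alone. We call such an evolution local in rapidity.

The NLLA kernel contains powers of the collinear logarithm $\sigma=|\ln(k^2/q^2)|$. These are resummed by letting the kernel depend on $\omega$, the variable conjugate to $Y$~\cite{KC,Salam,CCS,CCSS}, and the evolution then acquires a memory in $Y$. Sabio Vera~\cite{SV05,SV08} recovered locality by solving this $\omega$--shift at each collinear pole separately and adding the results. Apart from subtractions which avoid double counting, his prescription replaces $\as=\alpha_sN_c/\pi$ in the emission kernel by
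\begin{equation}
Z_{\rm ap}(\sigma)=e^{{\rm b}\as\sigma}\,
\frac{\sqrt{2(\as+{\rm a}\as^2)}}{\sigma}\,
J_1\!\left(\sqrt{2(\as+{\rm a}\as^2)}\,\sigma\right).
\label{ap}
\end{equation}
Here ${\rm a}$ and ${\rm b}<0$ are the coefficients of $1/\gamma$ and $1/\gamma^2$ in the NLLA eigenvalue. The derivation assumes a fixed coupling and neglects the interference between poles. At $\as=0.2$ the intercept quoted in~\cite{SV05} is $0.26$, against $0.27$ for the shift, so the two Green's functions drift apart as $Y$ grows.

The construction was extended to all conformal spins in~\cite{SVS}. Iancu {\it et al.}~\cite{IMMST} showed that a Bessel kernel with a modified initial condition is exact in the double logarithmic approximation at fixed coupling. Running coupling was then added by a choice of scale~\cite{IMMST2}. The initial condition beyond double logarithms was later identified as a serious obstacle for this method~\cite{Ducloue}. Other local kernels come from duality with DGLAP evolution, applied order by order~\cite{BF,MBFF}, from the resummation of anti--collinear single logarithms~\cite{KLNS}, and from scheme transformations at next--to--leading order~\cite{BCM}. To our knowledge, no local equation has been shown to reproduce the complete shifted Green's function with running coupling.

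Here we obtain such an equation for linear forward evolution. In section~\ref{shift} we show that the shifted kernel has a positivity property which survives the running of the coupling. In section~\ref{local} we use it to prove our main result, Eqs.~(\ref{main})--(\ref{localeq}): the resummed Green's function obeys a local equation up to a power of $1/s$. The general kernel is given by spectral integrals, and the last two sections contain explicit formulae. In section~\ref{running} we solve the collinear limit with running coupling, which leads to Eq.~(\ref{nndl}). In section~\ref{towers} we add three towers of logarithms to Eq.~(\ref{ap}) at fixed coupling and check them at three loops in ${\cal N}=4$ super Yang--Mills theory.

\section{The $\omega$--shift with running coupling}
\label{shift}

In~\cite{SV05,SV08} the starting point was the equation of~\cite{Salam},
\begin{equation}
\omega=\alpha'\left[2\psi(1)-\psi\!\left(\gamma+\frac\omega2-{\rm b}\as\right)
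-\psi\!\left(1-\gamma+\frac\omega2-{\rm b}\as\right)\right]+\as^2\tilde\chi_1(\gamma),
\label{salam}
\end{equation}
with $\alpha'=\as(1+({\rm a}+\pi^2/6)\as)$ and an $\omega$--independent NLLA remainder $\tilde\chi_1$. We consider a larger class of kernels, acting on $L^2(d^2\bk)$. With $k_>=\max(k,q)$ and $\ell=\sigma/2$, let
\begin{equation}
\K_\omega(\bk,\bq)=\K_0(\bk,\bq)
-w(\bk,\bq)\,\frac{1-e^{-\omega\ell}}{\pi(\bk-\bq)^2}
+\epsilon\,\omega A(\omega)\,\as(k_>^2)\,\frac{e^{-\omega\ell}}{\pi k_>^2}.
\label{kernel}
\end{equation}
The second term, which we write as $-V(\omega)$, is the shift. The third one is the DGLAP term of~\cite{CCSS}, switched off or on by $\epsilon=0,1$. It contains the non--singular part of the one--loop gluon anomalous dimension at $n_f=0$,
\begin{equation}
A(\omega)=\frac{11}{12}-\frac1{1+\omega}+\frac1{2+\omega}-\frac1{3+\omega}-\psi(2+\omega)+\psi(1).
\label{A}
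\end{equation}

We make three assumptions.
\begin{enumerate}
\item $\K_0$ is self--adjoint and bounded from above, {\it i.e.}, it has a finite intercept. It contains the virtual corrections and the NLLA remainder, and is otherwise arbitrary.
\item $\as(k^2)$ is positive, continuous, non--increasing and bounded by a constant $\alpha_*$.
\item $w$ is real, continuous and positive definite, with $w(\bk,\bk)\le\alpha_*$. Thus $w(\bk,\bq)=\sum_je_j(\bk)e_j(\bq)$ with real functions $e_j$, and $|w|\le\alpha_*$.
\end{enumerate}
The last assumption allows for the usual choices of scale. It holds for $\sqrt{\as(k^2)\as(q^2)}$ and for $\as(k_>^2)=\min(\as(k^2),\as(q^2))$. It holds for $\as((\bk-\bq)^2)$ when $\as(p^2)\propto1/\ln((p^2+m^2)/\Lambda_{\rm QCD}^2)$ with $m>\Lambda_{\rm QCD}$, since this function is completely monotone in $p^2$ and hence a positive superposition of Gaussians. Each of these can be multiplied by the positive definite factor $\exp({\rm b}\,|\int_{q^2}^{k^2}\as(p^2)\,dp^2/p^2|)$. Equation~(\ref{salam}) is the case $\epsilon=0$, $w=\alpha'e^{{\rm b}\as\sigma}$.

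The Green's function is
\begin{equation}
f_\omega=L(\omega)^{-1},\qquad
L(\omega)=\omega-\K_\omega\equiv\omega\,[1+R(\omega)]-\K_0 .
\end{equation}
For an operator $O$ we write $\re O=(O+O^\dagger)/2$ and $\im O=(O-O^\dagger)/2i$. The letter $C$ denotes constants whose value is irrelevant. We now show that there are $0<\kappa_0<1$ and $c>0$ such that, for $\omega=x+iy$ with $x\ge-\kappa_0$, the operator $R(\omega)=R(\bar\omega)^\dagger$ is analytic and
\begin{align}
\|R(\omega)\|&\le C\,(1+|\omega|)^{1/4},\label{growth}\\
\im L(\omega)&\ge c\,y\qquad(y>0).\label{pos}
\end{align}
For $\epsilon=0$ this is true for every $\alpha_*$, and if $\alpha_*<2$ one can take any
\begin{equation}
\kappa_0<1-\sqrt{\alpha_*/2}.
\label{kappa}
\end{equation}
For $\epsilon=1$ it is true for $\alpha_*<2/\pi$, with $\kappa_0$ small enough.

On the LLA eigenfunctions $(k^2)^{i\nu-1/2}e^{in\phi}$, a kernel $g(\ell)/\pi(\bk-\bq)^2$ has the eigenvalue
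\begin{equation}
2\int_0^\infty\frac{d\ell}{\sinh\ell}\,g(\ell)\,e^{-|n|\ell}\cos(2\nu\ell).
\label{eig}
\end{equation}
A kernel bounded in modulus by $g(\ell)/\pi(\bk-\bq)^2$ therefore has norm at most $2\int g\,d\ell/\sinh\ell$. It follows that $V$ is analytic for $x>-1$, and that $V'$, $V''$ and $V(\omega)/\omega$ are uniformly bounded for $x\ge-\kappa_0$. The kernel $e^{-\omega\ell}/\pi k_>^2$ acts only on $n=0$, with eigenvalue
\begin{equation}
\chi_c=\frac{2}{1+\omega+2i\nu}+\frac{2}{1+\omega-2i\nu}.
\end{equation}
Including the factor $\as(k_>^2)$, its norm is at most $4\alpha_*/(1+x)$. Since $A$ grows logarithmically, Eq.~(\ref{growth}) follows.

The running coupling enters the proof of Eq.~(\ref{pos}) only through Schur's product argument. Let $O$ be a real symmetric kernel such that $|O(\bk,\bq)|$ defines a bounded operator, and let $wO$ be the pointwise product. If $O\ge-\mu$ with $\mu\ge0$, then
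\begin{equation}
\langle h,(wO)h\rangle=\sum_j\langle e_jh,O\,e_jh\rangle
\ge-\mu\sum_j\|e_jh\|^2\ge-\mu\,\alpha_*\|h\|^2 .
\label{schur}
\end{equation}
It is thus enough to bound eigenvalues at unit fixed coupling.

Consider first the shift. By Eq.~(\ref{eig}), the eigenvalue of $V'(\omega)$ for $w=1$ is $[\psi'(v+i\nu)+\psi'(v-i\nu)]/2$, with $v=(1+|n|+\omega)/2$. The reflection formula gives $2\re\psi'(\frac12+i\nu)=\pi^2/\cosh^2\pi\nu$. Hence $\re\psi'(z)\ge0$ for $\re z\ge\frac12$, by the minimum principle. For $\re z>0$ we then have
\begin{equation}
\re\psi'(z)=\re\frac1{z^2}+\re\psi'(1+z)\ge-\frac1{8(\re z)^2}.
\end{equation}
Equation~(\ref{schur}) now gives
\begin{equation}
\re V'(\omega)\ge0\quad(x\ge0),\qquad
\re V'(\omega)\ge-\frac{\alpha_*}{2(1+x)^2}\quad(x>-1).
\end{equation}
As $V''$ is bounded, we also have $\re V'\ge-C|x|$ for small $x<0$. Finally, $\im V(x+iy)=\int_0^y\re V'(x+iy')\,dy'$. This proves Eq.~(\ref{pos}) for $\epsilon=0$, including the range~(\ref{kappa}).

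For the DGLAP term we need a lower bound on
\begin{equation}
-\frac1y\im(\omega A\chi_c)=-\re A\,\re\chi_c+\im A\,\im\chi_c-\frac xy\im(A\chi_c).
\label{dgl}
\end{equation}
At $x=0$ the three fractions in Eq.~(\ref{A}) which depend on $\omega$ have a total real part which is negative, and a total imaginary part between $0$ and $2/3$. Moreover $\re\psi(2+iy)-\psi(1)\ge1$ and $0<\im\psi(2+iy)<\pi/2$. Therefore
\begin{equation}
\re A\le-\frac1{12},\qquad-\frac\pi2\le\im A\le\frac23 .
\end{equation}
Since $A'$ is bounded, these inequalities hold up to $O(x)$ for small $x$. Next, $\re\chi_c>0$. Each term of $\chi_c$ has an imaginary part of modulus at most $1/(1+x)$, and at most one of the two is positive, so that $-2\le(1+x)\im\chi_c\le1$. The ratio $\im(A\chi_c)/y$ is bounded uniformly in $y$ and $\nu$, because $A\chi_c$ is real at $y=0$, has a bounded derivative for $y\le1$, and grows at most logarithmically.

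The right--hand side of Eq.~(\ref{dgl}) is thus at least $-\pi/2-C|x|$. Using Eq.~(\ref{schur}) with $\as(k_>^2)$ in place of $w$, we find $\im L/y\ge1-\pi\alpha_*/2-C\kappa_0\equiv c$ on the line $x=-\kappa_0$. This is positive for $\alpha_*<2/\pi$ and small $\kappa_0$. The harmonic function $\langle h,(\im L-cy)h\rangle$ is non--negative on this line, vanishes at $y=0$, and is $o(|\omega|^2)$. By the Phragm\'en--Lindel\"of principle it is non--negative in the whole quadrant, which completes the proof of Eq.~(\ref{pos}).

\section{An exact kernel local in rapidity}
\label{local}

In~\cite{Ciafaloni,CCSS} it was shown that, to NLLA accuracy, the energy scale dependence can be moved into operator factors on the two sides of a local Green's function. We prove that this structure is exact. {\it Under the conditions of section~\ref{shift}, for every $0<\kappa<\kappa_0$ there are a bounded self--adjoint operator $H$ and a bounded positive operator $S$ with bounded inverse, both independent of $\omega$, such that}
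\begin{equation}
f_\omega=S^{1/2}\,\frac1{\omega-H}\,S^{1/2}+\mbox{regular}.
\label{main}
\end{equation}
In this section ``regular'' means analytic for $\re\omega>-\kappa$. For square integrable impact factors, such as those of Mueller--Navelet jets, and any $\kappa'<\kappa$, we then have
\begin{equation}
\langle\Phi_A,f(Y)\Phi_B\rangle=
\langle S^{1/2}\Phi_A,\,e^{YH}S^{1/2}\Phi_B\rangle+O(e^{-\kappa'Y}).
\label{xsec}
\end{equation}
For $\epsilon=0$ the error estimate holds in operator norm. For $\epsilon=1$ we prove it in the mean square sense: $e^{\kappa'Y}$ times the error is square integrable in $Y$. Because $S$ is invertible, the leading power Green's function $\tilde f(Y)=S^{1/2}e^{YH}S^{1/2}$ solves
\begin{equation}
\frac{\partial\tilde f}{\partial Y}=Z\tilde f,\qquad
\tilde f(0)=S,\qquad Z=S^{1/2}HS^{-1/2}.
\label{localeq}
\end{equation}
For example, with $\epsilon=0$ and $\alpha_*=0.2$ the error is $O(s^{-0.68})$.

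For bounded operator functions with a positive derivative, abstract results of this type are due to Virozub and Matsaev~\cite{VM} and to Langer, Markus and Matsaev~\cite{LMM}. Our kernel is unbounded and its spectrum need not have a gap at $-\kappa$, so we give a complete proof. It has four steps.

\paragraph{Spectral representation.}
Equation~(\ref{pos}) bounds both $L(\omega)$ and its adjoint $L(\bar\omega)$ from below. Hence $f_\omega$ exists off the real axis, with
\begin{equation}
\|f_\omega\|\le\frac1{c|y|},\qquad
\im f_\omega=-f_\omega(\im L)f_\omega^\dagger\le0\quad(y>0).
\label{resolvent}
\end{equation}
In particular, there are no complex Regge singularities for $\re\omega>-\kappa_0$. On the real axis Eq.~(\ref{pos}) gives $L'(x)\ge c$, so that $L(x)\ge cx-\K_0$ is invertible for large $x$.

The variable $\zeta=(\omega+\kappa_0)^2$ maps our quadrant onto the upper half plane. Nevanlinna's representation of functions with imaginary part of fixed sign~\cite{AG} reads
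\begin{equation}
f_\omega=O_0+O_1\zeta+\int\left(\frac1{\zeta-r}+\frac r{1+r^2}\right)d\varrho(r).
\end{equation}
Here $O_{0,1}$ are constant operators and $\varrho$ is a positive operator measure, whose support is bounded from above. The region $r\le(\kappa_0-\kappa)^2$ gives a regular contribution. In the remaining region we put $r=(\lambda+\kappa_0)^2$ and use
\[
\frac1{\zeta-r}=\frac1{2(\lambda+\kappa_0)}
\left(\frac1{\omega-\lambda}-\frac1{\omega+\lambda+2\kappa_0}\right).
\]
The last fraction is regular. With $dQ=d\varrho/2(\lambda+\kappa_0)$ we obtain
\begin{equation}
f_\omega=\int_{\lambda>-\kappa}\frac{dQ(\lambda)}{\omega-\lambda}+\mbox{regular}
=T^\dagger\frac1{\omega-\Lambda}T+\mbox{regular}.
\label{naimark}
\end{equation}
The second form is Naimark's dilation theorem~\cite{AG}. It states that $Q(\Delta)=T^\dagger E(\Delta)T$, where $E$ is the spectral measure of a bounded self--adjoint operator $\Lambda\ge-\kappa$ on an auxiliary Hilbert space, $T$ is a bounded map into that space, and the vectors $E(\Delta)Th$ with $\Delta\subset(-\kappa,\infty)$ span it. It follows that
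\begin{equation}
T^\dagger(\omega-\Lambda)^{-1}\Psi\ \mbox{regular}\quad\Longrightarrow\quad\Psi=0,
\label{minimal}
\end{equation}
since a vanishing discontinuity makes $\Psi$ orthogonal to all $E(\Delta)Th$.

Equation~(\ref{naimark}) does not yet imply locality, because the auxiliary space could contain states which are invisible in $\bk$--space and carry the memory. To exclude them we must prove that
\begin{equation}
\|\Psi\|\le C\,\|T^\dagger\Psi\|\qquad\mbox{for all }\Psi .
\label{key}
\end{equation}

\paragraph{Two operator identities.}
Let ${\cal C}$ be the line $\re z=-\kappa_0$, oriented downwards. With $X(z)=T^\dagger\Lambda(z-\Lambda)^{-1}$ we define
\begin{equation}
M(\omega)=[1+R(\omega)]\,T^\dagger+\int_{\cal C}\frac{dz}{2\pi i}\,\frac{R(z)X(z)}{z-\omega}.
\label{M}
\end{equation}
By Eq.~(\ref{growth}) the integral converges, and $M$ is analytic for $\re\omega>-\kappa_0$. We multiply by $\omega-\Lambda$ on the right and use partial fractions, together with Cauchy's formula
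\[
\int_{\cal C}\frac{dz}{2\pi i}\,R(z)\left(\frac1{z-\omega}-\frac1z\right)=R(\omega)-R(0).
\]
The result is $\omega[1+R(\omega)]T^\dagger$ plus a constant, which is fixed at $\omega=0$:
\begin{equation}
\omega\,[1+R(\omega)]\,T^\dagger=M(\omega)(\omega-\Lambda)+M(0)\Lambda .
\label{division}
\end{equation}
For $h$ in the domain of $\K_0$, the adjoint of this equation gives
\[
TL(\omega)h=(\omega-\Lambda)M(\bar\omega)^\dagger h+\left[\Lambda M(0)^\dagger-T\K_0\right]h .
\]
Since $f_\omega L(\omega)h=h$, the vector $T^\dagger(\omega-\Lambda)^{-1}TL(\omega)h$ is regular. By Eq.~(\ref{minimal}) the last term above vanishes. Therefore $T^\dagger$ maps into the domain of $\K_0$, the operator $\K_0T^\dagger=M(0)\Lambda$ is bounded, and Eq.~(\ref{division}) becomes our first identity,
\begin{equation}
L(\omega)\,T^\dagger=M(\omega)(\omega-\Lambda).
\label{first}
\end{equation}

This implies $T^\dagger(\omega-\Lambda)^{-1}=f_\omega M(\omega)$, so that $T^\dagger(\omega-\Lambda)^{-1}[1-TM(\omega)]$ is regular. An analytic operator function $F(\omega)$ equals $\oint\frac{dz}{2\pi i}(z-\Lambda)^{-1}F(z)$, taken around the spectrum of $\Lambda$, plus $\omega-\Lambda$ times an analytic function. For $F=1-TM$ this integral must vanish, by Eq.~(\ref{minimal}). Acting on $\Psi$, and writing $\varphi=T^\dagger\Psi$, we get our second identity,
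\begin{equation}
\Psi=\oint\frac{dz}{2\pi i}\,\frac1{z-\Lambda}T[1+R(z)]\,\varphi
+\int_{\cal C}\frac{dz}{2\pi i}\,\frac1{z-\Lambda}TR(z)\,X(z)\Psi .
\end{equation}
The norm of $(z-\Lambda)^{-1}TR(z)$ is $O(|z|^{-3/4})$ and hence square integrable on ${\cal C}$. The Cauchy--Schwarz inequality gives
\begin{equation}
\|\Psi\|\le C\|\varphi\|+C\left(\int_{\cal C}|dz|\,\|X(z)\Psi\|^2\right)^{1/2}.
\label{normbound}
\end{equation}

\paragraph{Evolution backwards in rapidity.}
To bound the last integral, choose $\kappa<\kappa_1<\kappa_0$ and let
\[
u(\tau)=T^\dagger e^{-\tau(\Lambda+\kappa_1)}\Psi,\qquad\tau\ge0 .
\]
This function, its derivative $u'$ and $\K_0u$ all decay exponentially. For $\re z\le-\kappa_1$, the transforms $\int_0^\infty d\tau\,e^{(z+\kappa_1)\tau}$ of $u$ and $u'$ are
\[
\hat u(z)=T^\dagger(\Lambda-z)^{-1}\Psi,\qquad
\eta(z)=-\varphi-(z+\kappa_1)\hat u(z).
\]
Put $L_1=L(-\kappa_1)$ and $B(z)=(L(z)-L_1)/(z+\kappa_1)$. On the line $\re z=-\kappa_1$, Eq.~(\ref{pos}) says that $\re B\ge c$. Equation~(\ref{first}) gives $L\hat u=-M\Psi$, so that $B\eta=L_1\hat u+M\Psi-B\varphi$. Explicitly,
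\begin{equation}
B(z)\eta(z)=L_1\hat u(z)+\kappa_1\frac{R(z)-R(-\kappa_1)}{z+\kappa_1}\,\varphi
+\int_{\cal C}\frac{dz'}{2\pi i}\,\frac{R(z')X(z')\Psi}{z'-z}.
\end{equation}
The second term on the right is analytic and $O(|z|^{-3/4})$ for $\re z\ge-\kappa_1$. The third is the Cauchy integral of a square integrable function on ${\cal C}$. By the Paley--Wiener theorem both are transforms of square integrable functions supported at $\tau<0$, so they are orthogonal to $\eta$ on the line $\re z=-\kappa_1$.

We take the scalar product with $\eta$, integrate along this line and use Plancherel's theorem:
\begin{equation}
c\int_0^\infty d\tau\,\|u'\|^2\le\re\int_0^\infty d\tau\,\langle u',L_1u\rangle
=-\frac12\langle\varphi,L_1\varphi\rangle\le C\|\varphi\|^2 .
\label{energy}
\end{equation}
The last step needs only the upper bound on $\K_0$. It follows that $\|u(\tau)\|\le C(1+\sqrt\tau)\|\varphi\|$. On ${\cal C}$, the function $X(z)\Psi=\eta+\kappa_1\hat u$ is the Fourier transform of $e^{-(\kappa_0-\kappa_1)\tau}(u'+\kappa_1u)$, whose $L^2$ norm is therefore at most $C\|\varphi\|$. Inserting this in Eq.~(\ref{normbound}) proves Eq.~(\ref{key}).

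\paragraph{The kernel and the error term.}
By Eq.~(\ref{key}) the range of $T^\dagger$ is a closed subspace of $L^2(d^2\bk)$, which we call the slow subspace. The operator $T$ maps it bijectively onto the auxiliary space. On this subspace we set
\begin{equation}
S=T^\dagger T=\int_{\lambda>-\kappa}dQ(\lambda),\qquad
H=S^{-1/2}\left(\int_{\lambda>-\kappa}\lambda\,dQ(\lambda)\right)S^{-1/2}.
\label{SH}
\end{equation}
Then $U=TS^{-1/2}$ is unitary and $H=U^\dagger\Lambda U$. On the orthogonal complement we set $S=1$ and $H=-\kappa$, which adds only a regular term. Equation~(\ref{naimark}) is now Eq.~(\ref{main}).

By Eq.~(\ref{resolvent}) the regular part of Eq.~(\ref{main}) is $O(1/|y|)$. Its Mellin contour can be moved to $\re\omega=-\kappa'$, and Plancherel's theorem gives Eq.~(\ref{xsec}) in the mean square sense. For $\epsilon=0$ the derivative $L'$ is bounded, so $\partial_\omega f_\omega=-f_\omega L'f_\omega=O(1/y^2)$. One integration by parts then bounds the error by $Ce^{-\kappa'Y}/Y$ in operator norm. This completes the proof.

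\medskip
Since $ZT^\dagger=T^\dagger\Lambda$, Eq.~(\ref{first}) shows that on the slow subspace
\begin{equation}
Z=\oint\frac{d\omega}{2\pi i}\,\K_\omega\,\frac1{\omega-Z},
\label{root}
\end{equation}
where the contour surrounds the spectrum of $Z$. This is the equation $\omega=\K_\omega$, with $\omega$ replaced by the operator $Z$ acting from the right.

For the fixed coupling shift~(\ref{salam}) all operators are diagonal in $(n,\nu)$. On the slow modes, $Z=H$ is the unique zero $\Omega(n,\nu)$ of $L$ with real part above $-\kappa$, and
\begin{equation}
S(n,\nu)=\left[1+\alpha'\re\psi'\!\left(\frac{1+|n|+\Omega}2-{\rm b}\as+i\nu\right)\right]^{-1}.
\end{equation}
In this case one also sees that the power corrections are really present. At $n=\nu=0$, $L$ runs from $-\infty$ to $+\infty$ between consecutive poles of the $\psi$ function, so it has further zeros to the left of $\omega=-1$.

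\section{The collinear limit with running coupling}
\label{running}

In~\cite{IMMST} the local kernel and its initial condition were found for the anomalous dimension $\as/\omega$ at fixed coupling. With running coupling, the exchange of the two evolution variables becomes an operator problem, which was solved order by order in~\cite{BF,MBFF}. Here we give a convergent solution and sum its three leading towers.

Let $G_\omega(t)$ be the moments of the singlet parton densities, with $t=\ln(k^2/k_0^2)\ge0$ and $\partial_tG_\omega=\gamma(\omega,t)G_\omega$. The rapidity is $Y=\ln(1/x)+\theta t$, where $x$ is now the Bjorken variable. The symmetric energy scale has $\theta=1/2$, and that of~\cite{IMMST} has $\theta=1$. Through two loops the quark--gluon matrix $\gamma$ has only a simple pole in $|\omega|<1$, so that
\begin{equation}
\Gamma(\omega,t)\equiv\gamma(\omega,t)-\theta\omega=\sum_{j\ge-1}\Gamma_j(t)\,\omega^j,
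\qquad\|\Gamma_j(t)\|\le C\,2^{j+1}.
\end{equation}
We assume that $\omega G_\omega(0)$ is analytic at $\omega=0$, as it is for flat and valence--like inputs. The part of the solution which is of leading power in $x$ is then $G(Y,t)=\Res_{\omega=0}e^{\omega(Y-\theta t)}G_\omega(t)$.

Let $I$ denote integration from $0$ to $t$. The analogue of Eq.~(\ref{root}) is
\begin{equation}
Z=\sum_{j\ge-1}I\,\Gamma_j\,Z^{j+1}.
\label{riccati}
\end{equation}
Its iterative solution is dominated term by term by that of $Z=CI/(1-2Z)$, and hence by $\sum_{m\ge1}(8C)^mI^m$. The kernel of $I^m$ is $(t-t')^{m-1}/(m-1)!$, so the series for $Z(t,t')$ converges for all $t\ge t'$ and any coupling. From Eq.~(\ref{riccati}),
\begin{equation}
\omega\,(1-I\Gamma)=N(\omega)(\omega-Z),\qquad
N(\omega)=1-\sum_{j\ge0}I\,\Gamma_j\sum_{i=0}^j\omega^iZ^{j-i}.
\label{factor}
\end{equation}
On a finite interval of $t$ we have $\|Z^m\|\le C^m/m!$. Therefore $N$ is analytic for $|\omega|<1/2$. It is also invertible there, because $1-N$ is a Volterra operator with a bounded kernel.

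The DGLAP equation reads $(1-I\Gamma)\,e^{-\theta\omega t}G_\omega=G_\omega(0)$. By Eq.~(\ref{factor}), $(\omega-Z)\,e^{-\theta\omega t}G_\omega$ is analytic at $\omega=0$. Multiplying by $e^{\omega Y}$ and taking the residue, we obtain
\begin{equation}
\frac{\partial G(Y,t)}{\partial Y}=\int_0^tdt'\,Z(t,t')\,G(Y,t'),\qquad
G(0,t)=\Res_{\omega=0}\,{\cal E}_\omega(t,0)\,G_\omega(0),
\label{colllocal}
\end{equation}
where ${\cal E}_\omega(t,t')={\rm P}\exp\int_{t'}^t\Gamma(\omega,t'')\,dt''$. No logarithmic approximation to the DGLAP solution has been made, either in the kernel or in the initial condition. The same argument, applied to an evolution starting at $t'$, gives a linear equation for the kernel:
\begin{equation}
\int_{t'}^tdt''\,Z(t,t'')\,D_0(t'',t')=D_1(t,t'),\qquad
D_j=\Res_{\omega=0}\,\omega^{j-1}{\cal E}_\omega .
\end{equation}
Since $D_0(t,t)=1$, a derivative with respect to $t'$ turns this into a Volterra equation of the second kind, which has a unique solution.

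We now expand in towers. With $\sigma=t-t'$, tower number $j=0,1,\dots$ consists of the terms $\as^{m+1}\sigma^{2m-j}$ for all $m$. It is of relative order $\as^{j/2}$ when $\as\sigma^2\sim1$. We take a single channel, with
\[
\gamma=\as\left(\frac1\omega+A(\omega)\right)+\as^2\left(\frac d\omega+O(1)\right),\qquad
\frac{d\as}{dt}=-\beta\as^2+O(\as^3).
\]
In pure gluodynamics $\beta=-A(0)=11/12$, $A'(0)=67/36-\pi^2/6$, and $d=0$ in the $\overline{\rm MS}$ scheme.

The term $\Gamma_0$ is removed from Eq.~(\ref{riccati}) by extracting from $Z(t,t')$ the factor $\exp\int_{t'}^t\Gamma_0$. Let $z(\gamma,\bar t\,)$ be the Laplace transform in $\sigma$ of what remains, at fixed $\bar t=(t+t')/2$. From here on $\gamma$ is the variable conjugate to $\sigma$, a dot denotes $\partial/\partial\bar t$, and $\alpha=\as(\bar t\,)$. Taylor expansion around $\bar t$ shows that the product of two kernels has the transform
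\[
\exp\left[\tfrac12\left(\partial_\gamma^{(1)}\partial_{\bar t}^{(2)}-\partial_{\bar t}^{(1)}\partial_\gamma^{(2)}\right)\right]z^{(1)}z^{(2)} .
\]
Counting $\gamma\sim z\sim\alpha^{1/2}$, the derivative of Eq.~(\ref{riccati}) with respect to $t$ becomes
\begin{equation}
\gamma z+\theta'z^2+\frac12\dot z
+\frac\theta4\left(\ddot z\,\partial_\gamma^2z-(\partial_\gamma\dot z)^2\right)=p+O(\alpha^{5/2}),
\end{equation}
with $p=\alpha+d\alpha^2$ and $\theta'=\theta-A'(0)\alpha$. Without derivatives the solution is $z_0=(W-\gamma)/2\theta'$, where $W=\sqrt{\gamma^2+4\theta'p}$. To the accuracy we need,
\[
\dot z_0=\frac{\dot\alpha}W,\qquad\dot W=\frac{2\theta\dot\alpha}W,\qquad
\ddot z_0\,\partial_\gamma^2z_0-(\partial_\gamma\dot z_0)^2=\frac{2\alpha\ddot\alpha-\dot\alpha^2}{W^4}.
\]
The next two orders are therefore
\begin{align}
z_1&=-\frac{\dot z_0}{2W}=\frac{\beta\alpha^2}{2W^2},\\
z_2&=-\frac1W\left[\theta z_1^2+\frac{\dot z_1}2+\theta\,\frac{2\alpha\ddot\alpha-\dot\alpha^2}{4W^4}\right]
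=\frac{\ddot\alpha}{4W^3}-\theta\,\frac{2\dot\alpha^2+\alpha\ddot\alpha}{2W^5}
=\frac{\beta^2\alpha^3\gamma^2}{2W^5}.
\end{align}
Inverting the Laplace transforms, with $\xi=2\sigma\sqrt{\theta'p}$, we arrive at
\begin{equation}
Z(t,t')=e^{A(0)\alpha\sigma}\left\{2p\,\frac{J_1(\xi)}\xi
+\frac{\beta\alpha^2\sigma}2\,\frac{\sin\xi}\xi
+\frac{\beta^2\alpha^3\sigma^2}6\left[J_0(\xi)+\frac{J_1(\xi)}\xi\right]\right\}.
\label{nndl}
\end{equation}
This sums the towers $j=0,1,2$ to all orders.

As a check, for $A=d=0$ one iteration of Eq.~(\ref{riccati}) gives $\as(t')[1-\theta\int_{t'}^t(t-t'')\as(t'')\,dt'']$. Its expansion around $\bar t$ is
\[
\alpha\left(1+\frac{\beta\alpha\sigma}2+\frac{(\beta\alpha\sigma)^2}4\right)
-\theta\alpha^2\sigma^2\left(\frac12+\frac{\beta\alpha\sigma}3+\frac{5(\beta\alpha\sigma)^2}{24}\right),
\]
in agreement with Eq.~(\ref{nndl}).

The sine term cannot be obtained by evaluating the couplings in Eq.~(\ref{ap}) at scales $k^rq^{1-r}$ with fixed exponents $r$. In the tower $j=1$ such choices generate only $J_0(\xi)$ and $J_1(\xi)/\xi$, and $\sin\xi/\xi$ is not a combination of these. This statement refers to the evolution of the integrated density $G$. A redefinition of the density changes the terms proportional to $\beta$.

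\section{Five towers of collinear logarithms at fixed coupling}
\label{towers}

In~\cite{Deak} the shift was compared with the three--loop BFKL eigenvalue of ${\cal N}=4$ super Yang--Mills theory, and was found to reproduce its two highest collinear poles. Further poles can be derived from DGLAP evolution one order at a time~\cite{MBFF}. We now sum them in transverse momentum space.

Consider a scale invariant kernel with eigenvalue $\omega(\gamma)=\as\chi_0+\as^2\chi_1+\dots$ at the symmetric energy scale. For $k\gg q$ it behaves as $Z(\sigma)/\pi k^2$, with $Z(\sigma)=\Res_{\gamma=0}e^{\gamma\sigma}\omega(\gamma)$ at each order. On a small fixed circle around $\gamma=0$ we have $\as/\omega=\gamma+O(\gamma^4)+O(\as)$. For small $\as$ we can thus use $\omega$ as the integration variable, and it runs once clockwise around the origin. We write the inverse function as
\begin{equation}
\gamma=\sum_jg_j\,\omega^j-\frac\omega2 .
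\end{equation}
Our input is the standard duality relation~\cite{duality}: the sum is the DGLAP anomalous dimension, so that every $g_j$ vanishes at $\as=0$. An integration by parts gives, to all orders,
\begin{equation}
Z(\sigma)=\frac1\sigma\oint\frac{d\omega}{2\pi i}\,
\exp\Big[\sigma\Big(\sum_jg_j\omega^j-\frac\omega2\Big)\Big],
\label{master}
\end{equation}
where the contour is now anticlockwise. In other words, $\sigma Z(\sigma)$ is the leading power DGLAP evolution kernel continued to $\ln(1/x)=-\sigma/2$.

We keep the terms with $|j|\le1$ in the exponent and use
\begin{gather}
\exp\left[\sigma\left(\frac{g_{-1}}\omega-\left(\tfrac12-g_1\right)\omega\right)\right]
=\sum_{m=-\infty}^\infty J_m(\xi)\left(\frac\rho\omega\right)^m,\\
\rho^2=\frac{2g_{-1}}{1-2g_1},\qquad\xi=\sigma\sqrt{2g_{-1}(1-2g_1)} .\nonumber
\end{gather}
Each of the other terms has relative size $\sigma g_j\rho^j$, with $\rho\sim1/\sigma\sim\as^{1/2}$. The terms of order $(\as/\omega)^m$ are those of the LLA anomalous dimension, $\as/\omega+2\zeta_3(\as/\omega)^4+O((\as/\omega)^6)$. Hence $g_{-m}=O(\as^m)$ in general, while $g_{-2}$, $g_{-3}$ and $g_{-5}$ carry one more power of $\as$. It follows that $j=2,-2,-4$ contribute at relative order $\as^{3/2}$, and $j=\pm3$ at relative order $\as^2$. All other terms, and all products, start at $\as^{5/2}$ or later. The first five towers are therefore
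\begin{equation}
Z(\sigma)=e^{g_0\sigma}\left[\frac\rho\sigma J_1
+g_2\rho^3J_3+g_3\rho^4J_4
-\frac{g_{-2}}\rho J_1+\frac{g_{-3}}{\rho^2}J_2-\frac{g_{-4}}{\rho^3}J_3\right],
\label{five}
\end{equation}
with all Bessel functions evaluated at $\xi$. To this accuracy the $g_j$ are fixed by the three--loop anomalous dimension and the NLLA eigenvalue.

The all--poles function~(\ref{ap}) is the first term of Eq.~(\ref{five}) with $g_{-1}=\as+{\rm a}\as^2$, $g_0={\rm b}\as$ and $g_1=0$. It accounts for two towers. To include the other three it is enough to add
\begin{equation}
\frac{Z(\sigma)-Z_{\rm ap}(\sigma)}{\pi k_>^2}
\end{equation}
to the kernel of~\cite{SV05,SV08}. This term is independent of $\omega$, finite at $\bk=\bq$, and of order $\as^3$. It therefore preserves locality, the cancellation of infrared divergences and the NLLA accuracy.

Equation~(\ref{five}) can be tested in ${\cal N}=4$ super Yang--Mills theory, where the coupling does not run. The anomalous dimension of~\cite{KLOV} gives
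\begin{gather*}
g_{-1}=\as-\tfrac{29}8\zeta_4\as^3+\dots,\qquad g_0=-2\zeta_3\as^2+\dots,\\
g_1=-\zeta_2\as+\dots,\qquad g_{-2}=\tfrac12\zeta_3\as^3+\dots
\end{gather*}
The coefficient of $\as^3$ in Eq.~(\ref{five}) is then
\[
\frac{\sigma^4}{48}-\frac{\zeta_2}2\sigma^2-\left(2+\frac14\right)\zeta_3\,\sigma-\frac{29}8\zeta_4 ,
\]
and its Laplace transform is
\begin{equation}
\frac1{2\gamma^5}-\frac{\zeta_2}{\gamma^3}-\frac{9\zeta_3}{4\gamma^2}-\frac{29\zeta_4}{8\gamma}.
\end{equation}
This is the complete singular part at $\gamma=0$ of the three--loop eigenvalue of~\cite{GLS}, as given in Eq.~(20) of~\cite{Deak}. The all--poles kernel, for which ${\rm a}={\rm b}=0$ in this theory, yields only the first term.

\end{document}
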